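\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\VV}{\mathcal V}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\title[Point observability for Schr\"odinger equations]{Point Observability for the Schr\"odinger Equation in the Plane and Observation Sets of Minimal Hausdorff Dimension}
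\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove three results on the observation of $i\partial_tu=(-\Delta)^{m/2}u$ on $\R^d$ from sets of measure zero. First, the Schr\"odinger equation in the plane is exactly observable in $L^2$, and hence exactly controllable, from a discrete set of fixed points. The set can be taken arbitrarily close to a square lattice of any density $D$, although the lattice itself fails, and it works in every time $T>1/(2D)$. Second, this time is optimal among all uniformly discrete sets. More generally, for $d\ge2$ such sets can observe the equation of order $m$ if and only if $m\ge d$, and we find the optimal time in all cases. Third, for $1\le m\le d$ the smallest Hausdorff dimension of an observation set is $d-m$.

In dimension $d\ge 2$ an energy window is a thin spherical shell, and one set has to sample all these shells with the same constants. We construct a random limit-periodic set and estimate its sampling operators by a matrix martingale, with no logarithmic loss in the frequency.
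\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
\begin{cases}
i\partial_tu=Hu,& (t,x)\in\R\times\R^d,\\
u(0,\cdot)=f\in L^2(\R^d),
\end{cases}
\qquad H=(-\Delta)^{m/2},\quad m\ge1 .
\end{equation}
The Schr\"odinger equation is the case $m=2$. We write $S(t)=e^{-itH}$, and $\mathcal D$ for the space of $f\in L^2(\R^d)$ whose Fourier transform has compact support.

\begin{definition}
A positive Radon measure $\mu$ on $\R^d$ \emph{observes \eqref{eq} in time $T$} if there are $c,C>0$ such that
\begin{equation}\label{obs}
c\|f\|_2^2\le\int_0^T\!\!\int_{\R^d}|S(t)f(x)|^2\,d\mu(x)\,dt\le C\|f\|_2^2,\qquad f\in\mathcal D.
\end{equation}
A discrete set observes if its counting measure does.
\end{definition}

The upper bound is admissibility. It defines the time traces for all $L^2$ data, and \eqref{obs} then holds on $L^2$. We ask two questions.

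\emph{Problem 1.} Let $d\ge2$. Can a discrete set observe \eqref{eq}? If so, how sparse can it be for a given time $T$?

\emph{Problem 2.} How small can the Hausdorff dimension of $\supp\mu$ be in \eqref{obs}?

We first recall what is known. For sets of positive measure, Schr\"odinger observability on the line is characterized by thickness \cite{HWW,MPS}. In higher dimensions it holds for periodic open sets \cite{Wu,Ta}, for periodic measurable sets in the plane \cite{LM}, and under the comb condition of Green--Kleinhenz \cite{GK}. Rough sets on tori are studied by Burq--Zhu \cite{BZ}.

For the heat equation, null sets are handled by propagation of smallness, and every set of dimension greater than $d-1$ can be used \cite{BM,GLMO}. Yu--Huang \cite{YH} showed that nothing similar holds for the Schr\"odinger equation, already on the circle. Positive results therefore need sets with additional structure. Observation of plates along segments is treated in \cite{KL,JK}. Burq--Germain--Sorella--Zhu \cite{BGSZ} proved trace and observability inequalities on tori for measures with enough Fourier decay. They also showed that $d-2$ is a lower bound for the dimension there.

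Our starting point is the work of Li \cite{Li} on the Airy equation. It proves a time-trace inequality from Hausdorff-thick subsets of $\R$, and it proves the analogue of \eqref{obs} for every arithmetic progression and every $T>0$. The high frequency argument in \cite{Li} rests on a one-dimensional fact: the frequencies of nearly equal energy form a short interval, which is sampled by any regular sequence. For $d\ge2$ they form a shell of large diameter, and lattices never observe (Appendix \ref{app}). To our knowledge, no discrete set was known to observe the Schr\"odinger equation in dimension greater than one.

\subsection{Main results on discrete sets}

Let $\omega_d$ be the volume of the unit ball. A set $X$ is uniformly discrete if the distances between its points are bounded below. Its lower density is
\[
D^-(X)=\liminf_{R\to\infty}\ \inf_{z\in\R^d}R^{-d}\,\#\bigl(X\cap(z+[0,R]^d)\bigr).
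\]
The next two theorems solve Problem 1.

\begin{theorem}\label{th1}
Let $2\le d\le m$ and $\ell,r>0$. Set
\[
T_*=\omega_d(2\pi)^{1-d}\ell^d\quad\text{if }m=d,\qquad T_*=0\quad\text{if }m>d .
\]
There is a uniformly discrete set $X=\{x_n\}_{n\in\Z^d}$ with $|x_n-\ell n|\le r$ such that, for every $T>T_*$, there are $c,C>0$ with
\[
c\|f\|_2^2\le\sum_{n\in\Z^d}\int_0^T|S(t)f(x_n)|^2\,dt\le C\|f\|_2^2,\qquad f\in\mathcal D .
\]
\end{theorem}

\begin{theorem}\label{th2}
Let $X\subset\R^d$ be uniformly discrete, and suppose that its counting measure satisfies the lower bound in \eqref{obs}. Then $m\ge d$. If $m=d$, then
\[
T\,D^-(X)\ge\omega_d(2\pi)^{1-d}.
\]
\end{theorem}

Thus $T_*$ is the minimal time of the set in Theorem \ref{th1}, and no uniformly discrete set of the same density does better. The planar Schr\"odinger equation is a critical case $m=d$.

\begin{corollary}\label{c1}
For every $D>0$ there is a uniformly discrete set $X\subset\R^2$ of density $D$ with the following property. If $T>1/(2D)$ and $u_0,u_1\in L^2(\R^2)$, there is $g\in L^2(0,T;\ell^2(X))$ such that the solution of
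\[
i\partial_tu+\Delta u=\sum_{x\in X}g_x(t)\,\delta_x,\qquad u(0)=u_0,
\]
belongs to $C([0,T];L^2)$ and satisfies $u(T)=u_1$.
\end{corollary}

\begin{remark}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $X$ is obtained by a random construction, and we have no explicit example. We do not decide the endpoint $T=T_*$.
\item Independent identically distributed perturbations of the lattice do not work in general; see Appendix \ref{app}.
\item Irregular sets are known to outperform lattices in sampling theory. Examples are the universal sampling sets of Olevskii--Ulanovskii \cite{OU} and the space-time sampling of diffusions \cite{AGH,UZ}. Those results concern band-limited functions, while Theorem \ref{th1} has no restriction on the spectrum.
\end{enumerate}
\end{remark}

\subsection{Main results on Hausdorff dimension}

Write $\HH^s_\infty$ for the $s$-dimensional Hausdorff content. Theorem \ref{th1} answers Problem 2 for $m\ge d\ge2$. The remaining orders are covered by the following theorem.

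\begin{theorem}\label{th3}
Let $1\le m\le d$ and $T>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mu$ observes \eqref{eq} in time $T$, then there are $R,c>0$ such that
\[
\HH^{d-m}_\infty\bigl(\supp\mu\cap B(x,R)\bigr)\ge c\qquad\text{for all }x\in\R^d.
\]
\item There is a measure that observes \eqref{eq} in time $T$ and whose support has Hausdorff dimension $d-m$.
\end{enumerate}
\end{theorem}

For the Schr\"odinger equation the minimal dimension is attained by a locally finite family of parallel planes.

\begin{corollary}\label{c2}
Let $m=2$, $d\ge3$, and let $X$ be the set of Corollary \ref{c1}. The $(d-2)$-dimensional Hausdorff measure on $X\times\R^{d-2}$ observes \eqref{eq} in every time $T>1/(2D)$.
\end{corollary}

\subsection{Main ideas}

The critical time comes from a count. In the plane, solutions have $1/(4\pi)$ degrees of freedom per unit area and unit energy. A trace on $(0,T)$ records $T/(2\pi)$ numbers per unit energy. So one needs $DT\ge1/2$. To show that this suffices we must overcome three difficulties.

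The first is a logarithm. A solution of frequency $\lambda$ passes a number of sensors which is a power of $\lambda$, but when $m=d$ each sensor contributes an operator whose norm does not tend to zero. The matrix Chernoff inequality then needs a density of order $\log\lambda$, which no fixed set has. We use instead that the operators attached to two different sensors are almost orthogonal. Proposition \ref{prop:edge} turns this into two-sided bounds, valid up to the threshold given by the count. This is the behaviour predicted by the Marchenko--Pastur law \cite{MP}, and it is related to random paving \cite{Tr0}, intrinsic freeness \cite{BBH} and the Kadison--Singer theorem \cite{MSS}. We give a self-contained proof of the form we need. It follows a resolvent under finite rank updates, an idea taken from the barrier method of Batson--Spielman--Srivastava \cite{BSS} and Srivastava--Vershynin \cite{SV}.

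The second difficulty is that the estimates must hold everywhere. An independent perturbation contains large patches which look like the lattice, while a periodic set resonates at high frequency. We add up independent periodic perturbations whose periods grow and whose sizes decrease. At frequency $\lambda$, the fine layers are independent across the region which a solution can reach. On the other hand, only polynomially many local patterns can be distinguished at that frequency, so a union bound applies.

The third difficulty is that the coarse layers stay periodic at all higher frequencies. They must be harmless on infinitely many shells at once. Locally, a shell cuts only polynomially many different sets out of a lattice, and this reduces the problem to finitely many random matrices (Lemma \ref{lem:shell}).

\subsection{Proof strategy}

The proof of Theorem \ref{th1} has four steps.

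\emph{Step 1.} We reduce \eqref{obs} to estimates on energy windows: wide windows at high energy, and arbitrarily narrow windows at bounded energy.

\emph{Step 2.} We construct $X$. On thin shells, its expected counting measure given the coarse layers acts like a fixed periodic weight. This gives the estimate on narrow windows.

\emph{Step 3.} On a wide window at high energy, Proposition \ref{prop:edge} compares $X$ with this expectation inside every large box.

\emph{Step 4.} A partition of unity joins the boxes, and Step 1 concludes.

\subsection{Organization and notation}

Section \ref{pre} contains the tools and Step 1. Sections \ref{shells} and \ref{edges} contain the two probabilistic estimates. The set $X$ is constructed in Section \ref{constr}, the high frequencies are treated in Section \ref{high}, and Theorem \ref{th1} is proved in Section \ref{proof1}. Sections \ref{density} and \ref{dimension} prove Theorems \ref{th2} and \ref{th3}.

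The Fourier transform is unitary, and the spectrum of $f$ is $\supp\widehat f$. We write $\|f\|=\|f\|_2$ and $\|f\|_\mu=\|f\|_{L^2(\mu)}$. For a bounded interval $I$, let $\HH_I$ be the space of $f\in L^2$ such that $\widehat f(\xi)=0$ when $|\xi|^m\notin I$. A shell of thickness $\delta$ is a set $\{\lambda-\delta\le|\xi|\le\lambda\}$. We fix $\varphi\in C_c^\infty(B(0,1))$ with $\varphi\ge0$ and $\int\varphi=1$, and put $\varphi_r=r^{-d}\varphi(\cdot/r)$. Inequalities between operators are in the sense of quadratic forms.

\section{Preliminaries}\label{pre}

\subsection{Known results}

We use the Plancherel--P\'olya inequality: if $\lambda\ge1$ and $f$ has spectrum in $B(0,\lambda)$, then
\begin{equation}\label{PP}
\sum_{n\in\Z^d}\ \sup_{x\in n+[-1,1]^d}|f(x)|^2\le C\lambda^d\|f\|^2 .
\end{equation}

The only observability result we import is the following.

\begin{proposition}[{\cite[Theorem 2]{Ta}}]\label{prop:periodic}
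Let $\rho\ge0$ be continuous, $\Z^d$-periodic and not identically zero. For every $T>0$ there is $c>0$ such that
\[
\int_0^T\!\!\int\rho\,|e^{it\Delta}f|^2\,dx\,dt\ge c\|f\|^2,\qquad f\in L^2(\R^d).
\]
\end{proposition}

We also need three concentration inequalities. In (a) and (b) the matrices are Hermitian of size $D\times D$ and satisfy $0\le X_i\le R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \cite[Theorem 1.4]{Tr2} If the $X_i$ are independent, $\sum\E X_i\le B$ and $0<t\le B$, then
\[
\PP\Bigl(\Bigl\|\sum(X_i-\E X_i)\Bigr\|\ge t\Bigr)\le2D\,e^{-3t^2/(8RB)} .
\]
\item \cite[Theorem 2.2]{Tr1} If $X_1+\dots+X_n=I$, the set $J$ is a uniformly random $k$-element subset of $\{1,\dots,n\}$, and $0<\eps<1$, then
\[
\PP\Bigl(\Bigl\|\frac nk\sum_{i\in J}X_i-I\Bigr\|>\eps\Bigr)\le2D\,e^{-\eps^2k/(3nR)} .
\]
\item \cite{Fr} Suppose that a complex martingale starts at $0$, has increments bounded by $\Delta$, and has predictable quadratic variation at most $v$. Then for $K\ge1$ its modulus stays below $C(\sqrt{vK}+\Delta K)$ with probability at least $1-4e^{-K}$.
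\end{enumerate}

\subsection{From energy windows to observability}

The next lemma carries out Step 1. Its last part replaces the compactness-uniqueness argument of \cite{BLR}, since no compactness is available on $\R^d$.

\begin{lemma}\label{lem:windows}
Let $\mu$ be a Radon measure such that $\|f\|_\mu\le M\|f\|$ whenever $f\in\HH_I$ and $|I|\le1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every interval $J$ and every $f\in\mathcal D$,
\[
\int_J\|S(t)f\|_\mu^2\,dt\le CM^2(1+|J|)\|f\|^2 .
\]
\item Let $0<T<T'$ and $c>0$. There is an integer $W=W(M,c,T,T')$ such that $\mu$ observes \eqref{eq} in time $T'$ if the following two conditions hold.
\begin{itemize}
\item[\textup{(H)}] For some $E_0\geq 0$, all $E\ge E_0$ and all $f\in\HH_{[E,E+W]}$, one has $\int_0^T\|S(t)f\|_\mu^2\,dt\ge c\|f\|^2$.
\item[\textup{(L)}] Every $E\ge0$ lies in an open interval $I$ such that $\|f\|_\mu\ge c_I\|f\|$ on $\HH_I$, with $c_I>0$.
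\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Splitting a bounded interval $I$ into unit intervals gives
\begin{equation}\label{widewin}
\|f\|_\mu^2\le M^2(1+|I|)\|f\|^2,\qquad f\in\HH_I .
\end{equation}
Fix $0\le\psi\in C_c^\infty(0,1)$ with $\|\psi\|_2=1$. For $f\in\mathcal D$ and $E\in\R$ set
\[
f_E=W^{-1/2}\psi\Bigl(\frac{H-E}W\Bigr)f=\Bigl(\frac W{2\pi}\Bigr)^{1/2}\int\widehat\psi(Ws)e^{-iEs}S(-s)f\,ds .
\]
Then $f_E\in\HH_{[E,E+W]}$ and $\int\|f_E\|^2dE=\|f\|^2$. Plancherel's theorem in $E$ gives
\begin{equation}\label{filter}
\int\|S(t)f_E\|_\mu^2\,dE=\int W|\widehat\psi(Ws)|^2\,\|S(t-s)f\|_\mu^2\,ds .
\end{equation}
For $W=1$ the left side is at most $M^2\|f\|^2$. Since $\widehat\psi(0)\ne0$, this proves (i).

\emph{Step 1: High energies.} Let $\eta=(T'-T)/4$ and $T_1=T+2\eta$. Suppose that $|\xi|^m\ge E_0+W$ on the spectrum of $f$. Integrate \eqref{filter} over $t\in(\eta,T+\eta)$. Using (H) on the left and (i) for $|s|>\eta$ on the right, we get
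\[
c\|f\|^2\le\int_0^{T_1}\|S(t)f\|_\mu^2\,dt+CM^2(1+T)\|f\|^2\int_{|s|>\eta W}|\widehat\psi(s)|^2\,ds .
\]
Choose $W$ so that the last term is at most $c\|f\|^2/2$, and let $E_1=E_0+W$. Splitting a general $f\in\mathcal D$ at energy $E_1$ and using (i) again, we obtain
\begin{equation}\label{weak}
\|f\|^2\le C\int_0^{T_1}\|S(t)f\|_\mu^2\,dt+C\|\1_{[0,E_1]}(H)f\|^2 .
\end{equation}

\emph{Step 2: An invisible sequence has bounded energy.} Suppose that $f_n\in\mathcal D$, $\|f_n\|=1$ and $\int_0^{T'}\|S(t)f_n\|_\mu^2dt\to0$. Let $\tau=T'-T_1$. For a finite complex measure $g$ on $[0,\tau]$ put $G(e)=\int e^{-ise}dg(s)$. Applying \eqref{weak} to $G(H)f_n=\int S(s)f_n\,dg(s)$ gives
\begin{equation}\label{Gineq}
\limsup_n\|G(H)f_n\|\le C\sup_{[0,E_1]}|G|,
\end{equation}
with $C$ independent of $g$.

Take $G(e)=(1-e^{-ie\tau/k})^k$. Then $|G|\le(E_1\tau/k)^k$ on $[0,E_1]$. For fixed $E_2$ and large $k$, we have $|G|\ge(3E_1\tau/2k)^k$ on $[2E_1,E_2]$. Letting $k\to\infty$ in \eqref{Gineq} shows that $\1_{[2E_1,E_2]}(H)f_n\to0$.

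Next take $G(e)=1-\eps^{-1}\int_0^\eps e^{-ise}ds$ with $\eps<\tau$. Then $|G|\le\eps E_1$ on $[0,E_1]$ and $|G|\ge1/2$ on $[4/\eps,\infty)$. Together with the previous limit this gives $\1_{[2E_1,\infty)}(H)f_n\to0$. By (i) we may therefore assume that $f_n\in\HH_{[0,2E_1]}$.

\emph{Step 3: Bounded energies.} By \eqref{widewin}, the $L^2(\mu)$-valued functions $z\mapsto S(z)f_n$ are entire and bounded by $Ce^{2E_1|\operatorname{Im}z|}$. They tend to zero in $L^2(0,T')$. Pairing them with arbitrary unit vectors and using Montel's theorem, we see that $\|S(t)f_n\|_\mu\to0$ for every real $t$. By dominated convergence, $\|\vartheta(H)f_n\|_\mu\to0$ for every $\vartheta\in C_c^\infty(\R)$. Condition (L) and a finite partition of unity on $[0,2E_1]$ give $\|f_n\|\to0$, a contradiction.
\end{proof}

\section{Random sampling on thin shells}\label{shells}

The following lemma controls a periodic random weight on infinitely many shells at the same time.

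\begin{lemma}\label{lem:shell}
Let $0<r\le1$, $K\ge1/r$, $L\ge1$ and $w,B,\gamma>0$. Let $\psi$ be the convolution of $\varphi_r$ with a compactly supported probability measure, and let $y_1,\dots,y_n$ be independent random points of $\R^d$. Set
\[
\varrho=w\sum_{i=1}^n\sum_{z\in L\Z^d}\psi(\cdot-y_i-z),
\]
and assume that $\E\varrho\le B$. Let $\mathcal A$ be the family of shells $\{\lambda-\delta\le|\xi|\le\lambda\}$ with
\begin{equation}\label{gamma}
\min(1+\lambda,K)^{d-1}(\delta+L^{-1})\le\gamma .
\end{equation}
Let $0<\eps\le B$. Outside an event of probability at most $(2KL)^C\exp(-c\eps^2/(Bw\gamma))$, every $f\in L^2$ with spectrum in a member of $\mathcal A$ satisfies
\[
\Bigl|\int(\varrho-\E\varrho)|f|^2\Bigr|\le\bigl(\eps+C_NB(L/r)^d(rK)^{-N}\bigr)\|f\|^2\qquad\text{for all }N .
\]
Here $c$ and $C$ depend only on $d$.
\end{lemma}

\begin{proof}
Let $\Gamma=(2\pi/L)\Z^d$, and let $v(h)$, $h\in\Gamma$, be the Fourier coefficients of $\varrho-\E\varrho$. The mean value of $\varrho$ is $wnL^{-d}\le B$, so $|v(h)|\le CB|\widehat\varphi(rh)|$. Hence
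\begin{equation}\label{tail}
\sum_{|h|\ge K}|v(h)|\le C_NB(L/r)^d(rK)^{-N}.
\end{equation}
For $F\subset\Gamma$ let $M_F=(v(h-h'))_{h,h'\in F}$. Decomposing $\widehat f$ along the cosets of $\Gamma$, we see that it suffices to bound $\|M_F\|$ for $F=\Gamma\cap(A-\vartheta)$ with $A\in\mathcal A$ and $\vartheta\in\R^d$.

Partition $\Gamma$ into translates of one discrete cube, of side between $K$ and $K+2\pi$. For each cube $Q$, let $Q^*$ be the union of $Q$ and its neighbours. By the Schur test, the entries of $M_F$ which join non-neighbouring cubes form a matrix whose norm is bounded by \eqref{tail}. The other entries lie on $3^d$ block diagonals. They form a matrix of norm at most $3^d\sup_Q\|M_{F\cap Q^*}\|$.

The matrix $M_{F'}$ is unchanged when $F'$ is translated, so we may move every $Q^*$ to one fixed cube, which has at most $(CKL)^d$ points. The resulting sets $F'$ are cut out of this cube by differences of two balls. Balls have Vapnik--Chervonenkis dimension $d+1$ \cite{Du}. By the Sauer--Shelah lemma \cite{Sa}, there are at most $(2KL)^C$ different sets $F'$.

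Each of them has at most $C\gamma L^d$ points. Indeed, the cells of $\Gamma$ around its points lie in a cube of side $CK$ and in a shell of thickness $\delta+C/L$. Every sphere of that shell meets the cube in area at most $C\min(1+\lambda,K)^{d-1}$.

Finally fix $F'$. We have $M_{F'}=\sum_i(X_i-\E X_i)$, where $X_i$ is the matrix of the form
\[
(a_h)_{h\in F'}\longmapsto wL^{-d}\int_{\R^d}\psi(x-y_i)\Bigl|\sum_{h\in F'}a_he^{ih\cdot x}\Bigr|^2dx .
\]
Thus $0\le X_i\le wL^{-d}\#F'\le Cw\gamma$ and $\sum\E X_i\le B$. Apply inequality (a) with $t=3^{-d}\eps$ and take the union over $F'$.
\end{proof}

\section{Sums of almost orthogonal random operators}\label{edges}

In the next proposition the summands need not be small. The only restriction on their size is $\theta<1$.

\begin{proposition}\label{prop:edge}
For every $\theta\in(0,1)$ there is $\beta\in(0,1)$ with the following property. Let $V_1,\dots,V_n$ be independent random operators from $\C^q$ to a Hilbert space. Suppose that $V_i$ takes values in a finite set $\VV_i$, with $\sum\#\VV_i\le N$, and that $\Sigma:=\sum\E V_iV_i^*\le I$. Suppose also that
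\begin{equation}\label{incoh}
\|V\|^2\le\theta,\qquad\|V^*V'\|\le\kappa,\qquad\|\E V_iV_i^*\|\le\kappa
\end{equation}
for all $i\ne j$, $V\in\VV_i$ and $V'\in\VV_j$. Then for every integer $p\ge2$, with probability at least $1-C_{\theta,q,p}N^2\kappa^{p/100}$,
\begin{equation}\label{edge}
\beta\bigl(\Sigma-(1-\beta)I\bigr)\le\sum_iV_iV_i^*\le32I .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\kappa$ is small in terms of $\theta,q,p$. Restricting to the span of all the ranges, we may assume that the space has dimension at most $qN$. Put
\[
K=\kappa^{-1/100},\qquad\eta=\kappa^{1/8}.
\]
If necessary we add zero operators, so that $K^{4p}+\kappa^{-1}\le n\le N+K^{4p}+\kappa^{-1}+1$.

Let $c$ be either $\theta^{-1/4}$ or $-1/8$. In both cases $c^2\theta<1$. Let $\eps\le1/10$ be small depending on $\theta$, so that $\theta_1=\theta+\eps<1$ and $c_1=|c|(1+\eps)$ satisfy $c_1^2\theta_1<1$. Then $|c|\theta_1<1$, and
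\[
b(t)=\frac{\theta_1}{1-c_1^2\theta_1t}
\]
is a bounded increasing solution of $b'=c_1^2b^2$ on $[0,1]$. Write $b_s=b(s/n)$.

\emph{Step 1: The martingale.} Let $i_1,\dots,i_n$ be a uniformly random ordering of the indices, independent of the $V_i$. Let $\E_s$ denote expectation given $i_1,\dots,i_s$ and $V_{i_1},\dots,V_{i_s}$, and let $J_s=\{i_{s+1},\dots,i_n\}$. Set
\[
Z_s=V_{i_s},\qquad P_s=Z_sZ_s^*,\qquad M_s=\E_{s-1}P_s=\frac1{n-s+1}\sum_{i\in J_{s-1}}\E V_iV_i^*,
\]
and $Y_s=P_s-M_s$. Define
\[
G_0=I,\qquad G_s=G_{s-1}-c\,G_{s-1}Y_sG_{s-1},\qquad 1\le s\le\bar s:=\lfloor(1-\eps)n\rfloor .
\]
Call a time $s\le\bar s$ \emph{good} if the following hold for all $i,j\in J_s$ (possibly equal), $V\in\VV_i$ and $V'\in\VV_j$:
\begin{align*}
&\text{(A)}\quad\|nM_{s+1}-\Sigma\|\le\eps,&&\text{(B)}\quad\|G_s\|\le K,\\
&\text{(C)}\quad\|V'^*(G_s-I)V\|\le\eta,&&\text{(D)}\quad\|G_sV\|^2\le b_s .
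\end{align*}
The time $0$ is good. Let $\tau$ be the first time which is not good, or $\tau=\bar s$ if there is none. For $1\le s\le\tau$ the time $s-1$ is good, and we abbreviate $G=G_{s-1}$.

\emph{Step 2: If all times are good, the bounds follow.} Let $s\le\tau$, and assume inductively that $G>0$. Put $A=G^{1/2}P_sG^{1/2}$ and $B=G^{1/2}M_sG^{1/2}$. By (C), $\|A\|=\|Z_s^*GZ_s\|\le\theta_1$. By (A) and (B), $\|B\|\le2K/n\le\eps/2$. Hence $\|A-B\|\le\theta_1$, and
\[
G_s=G^{1/2}\bigl(I-c(A-B)\bigr)G^{1/2}>0 .
\]
With $\gamma=c^2/(1-|c|\theta_1)$ we have
\[
\bigl(I-c(A-B)\bigr)^{-1}\le I+c(A-B)+\gamma(A-B)^2,\qquad(A-B)^2\le2A+\eps B .
\]
Therefore $G_s^{-1}\le G^{-1}+(c+2\gamma)P_s-(c-\gamma\eps)M_s$. If all times are good, summation gives
\begin{equation}\label{inverse}
0\le I+(c+2\gamma)P'-(c-\gamma\eps)\Sigma',\qquad P'=\sum_{s\le\bar s}P_s,\quad\Sigma'=\sum_{s\le\bar s}M_s,
\end{equation}
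and $\|\Sigma'-\Sigma\|\le3\eps$ by (A).

For $c=\theta^{-1/4}>1$, this yields
\[
(c+2\gamma)\sum_iV_iV_i^*\ge c\Sigma-\bigl(1+(3c+2\gamma)\eps\bigr)I .
\]
Since $\gamma$ stays bounded as $\eps\to0$, we can fix $\eps$ so that $1+(3c+2\gamma)\eps<c$. This gives the lower bound in \eqref{edge}.

For $c=-1/8$ we have $\gamma\le1/56$, and \eqref{inverse} gives $P'\le16I$. The same argument applies to the reversed ordering. The two sums together contain every index, which gives the upper bound.

It remains to show that each of (A)--(D) is unlikely to fail at time $\tau$.

\emph{Step 3: Condition (A).} Apply inequality (b) to $X_i=\E V_iV_i^*+(I-\Sigma)/n\le2\kappa I$ and $J=J_s$, which has at least $\eps n$ elements. It shows that (A) holds for all $s\le\bar s$, outside an event of probability $2qNn\,e^{-\eps^3/(6\kappa)}$.

\emph{Step 4: A variance bound.} We claim that for every unit vector $f$,
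\begin{equation}\label{four}
\sum_i\E\|V_i^*f\|^4\le3\sqrt\kappa .
\end{equation}
Let $k$ be the number of indices $i$ for which some $V\in\VV_i$ has $\|V^*f\|^2>2\sqrt\kappa$, and choose one such $V$ for each of them. By \eqref{incoh}, their block Gram matrix has norm at most $1+k\kappa$. So $2k\sqrt\kappa\le1+k\kappa$, and $k\le\kappa^{-1/2}$. These indices contribute at most $k\kappa\le\sqrt\kappa$ to \eqref{four}. The others contribute at most $2\sqrt\kappa\langle\Sigma f,f\rangle$. This proves the claim. By Cauchy--Schwarz, for $s\le\bar s$ and predictable vectors $f,g$,
\begin{equation}\label{var}
\E_{s-1}|\langle P_sf,g\rangle|^2\le\frac{3\sqrt\kappa}{\eps n}\|f\|^2\|g\|^2 .
\end{equation}

\emph{Step 5: Conditions (C) and (D).} Fix indices $i,j$, a column $e$ of some $V\in\VV_i$, and a column $e'$ of some $V'\in\VV_j$. Let $g_s$ be predictable vectors with $\|g_s\|\le CK^2$ for $s\le\tau$. Let $\mathcal E_s$ be the event $\{s\le\tau\text{ and }i,j\in J_s\}$, and put
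\[
\xi_s=\langle P_sG_{s-1}e,g_s\rangle\1_{\mathcal E_s}.
\]
On $\mathcal E_s$ we have
\[
\langle Y_sG_{s-1}e,g_s\rangle=\xi_s-\E_{s-1}\xi_s+O(K^3\kappa/n),
\]
because $\E_{s-1}\xi_s$ omits only the indices $i,j$ from $M_s$. On $\mathcal E_s$ we also have $i_s\ne i,j$, so \eqref{incoh} and (C) give $\|Z_s^*G_{s-1}e\|\le2\eta$, and likewise for $e'$. By \eqref{var}, the predictable quadratic variation of $\sum(\xi_s-\E_{s-1}\xi_s)$ is at most $CK^6\sqrt\kappa$. Suppose that $|\xi_s|\le\Delta$ for all $s$. Inequality (c) shows that, outside an event of probability $4e^{-K}$,
\begin{equation}\label{fluct}
\Bigl|\sum_{s\le\tau}\langle Y_sG_{s-1}e,g_s\rangle\Bigr|\le C\bigl(K^{7/2}\kappa^{1/4}+\Delta K\bigr)\qquad\text{if }i,j\in J_\tau .
\end{equation}

For (C), take $g_s=G_{s-1}e'$. Then $\Delta=4\eta^2$ is admissible, and the right side of \eqref{fluct} is $o(\eta)$ as $\kappa\to0$. The sum on the left equals $-c^{-1}\langle(G_\tau-I)e,e'\rangle$. Taking the union over the at most $q^2N^2$ pairs of nonzero columns, we get (C) at time $\tau$.

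For (D), let $V\in\VV_i$ with $i\in J_\tau$, and let $f=Va$ with $|a|=1$. For $s\le\tau$,
\[
\|G_sf\|^2=\|Gf\|^2-2c\operatorname{Re}\langle Y_sGf,G^2f\rangle+c^2\|GY_sGf\|^2 .
\]
Using (A), (B) and (D) at time $s-1$, we find
\begin{align*}
\|GY_sGf\|^2&\le(1+\eps)\,b_{s-1}\langle P_sGf,Gf\rangle+CK^4n^{-2},\\
\langle P_sGf,Gf\rangle&\le\frac{1+\eps}n\,b_{s-1}+\langle Y_sGf,Gf\rangle .
\end{align*}
Hence, with $F_s=-2cG^2+c^2(1+\eps)b_{s-1}G$,
\[
\|G_sf\|^2\le\|Gf\|^2+\frac{c_1^2}nb_{s-1}^2+\operatorname{Re}\langle Y_sGf,F_sf\rangle+CK^4n^{-2}.
\]
Apply \eqref{fluct} with $j=i$ and $g_s=F_se'$ to all pairs of columns $e,e'$ of $V$. Now $\Delta=C\eta K^2$ is admissible, and the right side of \eqref{fluct} is $o(1)$, uniformly in $V$. Since $b$ is increasing,
\[
\|G_\tau f\|^2\le\theta+o(1)+\int_0^{\tau/n}c_1^2b(t)^2\,dt=b_\tau-\eps+o(1).
\]
Thus (C) and (D) hold at time $\tau$ outside an event of probability $CN^2e^{-K}$.

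\emph{Step 6: Condition (B).} For $s\le\tau$, expand
\[
\tr G_s^p=\tr(G-cGP_sG+cGM_sG)^p
\]
and apply $\E_{s-1}$. The terms with exactly one factor $P_s$ or $M_s$ cancel. A term with at least two such factors, one of which is $M_s$, is bounded in expectation by
\[
CK^{2p}\|M_s\|\tr M_s\le CK^{2p}Nn^{-2}\le CN/n .
\]
Every other term, apart from $\tr G^p$, is a constant multiple of
\[
\tr\prod_{l=1}^k(Z_s^*G^{a_l}Z_s),\qquad 2\le k\le p,\quad a_l\ge2,\quad\sum_la_l=p+k .
\]
Its modulus is at most $\prod_l m_{a_l}$, where $m_a=\tr(Z_s^*G^aZ_s)$. The numbers $m_a$ are the moments of a positive measure on $(0,\infty)$, so $m_am_{a'}\le m_2m_{a+a'-2}$ for $a,a'\ge2$. The product is therefore at most $m_2^{k-1}m_{p-k+2}$. By (D), $m_2\le qb(1)$. By (A),
\[
\E_{s-1}m_{p-k+2}=\tr(M_sG^{p-k+2})\le\frac2n(qN+\tr G^p).
\]
Altogether,
\[
\E_{s-1}\tr G_s^p\le\tr G^p+\frac Cn(N+\tr G^p)\qquad\text{on }\{s\le\tau\}.
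\]
Iteration gives $\E\tr G_\tau^p\le CN$. Since $G_\tau>0$, condition (B) fails at time $\tau$ with probability at most $CNK^{-p}$.

The exceptional probabilities in Steps 3, 5 and 6 add up to at most $CN^2\kappa^{p/100}$.
\end{proof}

\section{A limit-periodic set and the low frequencies}\label{constr}

In Sections \ref{constr}--\ref{proof1} we assume that $2\le d\le m$. By scaling we may take $\ell=1$, and we may assume that $r\le1/4$.

\subsection{The reference weight}

Let $r_0=r/2$ and $\rho=\sum_{n\in\Z^d}\varphi_{r_0}(\cdot-n)$. There are $c_0,\delta_0>0$ such that
\begin{equation}\label{ref1}
\int\rho|f|^2\ge3c_0\|f\|^2\qquad\text{if $|\xi|^2$ varies by at most $\delta_0$ on }\supp\widehat f .
\end{equation}
Indeed, for such $f$ there is $E$ with $\|e^{it\Delta}f-e^{-itE}f\|\le\delta_0t\|f\|$, and we apply Proposition \ref{prop:periodic} with $T=1$.

After decreasing $c_0$, we also have, for all $T>T_*$, all $W$, and all $E$ large in terms of $W$,
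\begin{equation}\label{ref2}
\frac1T\int_0^T\!\!\int\rho|S(t)f|^2\,dx\,dt\ge3c_0\|f\|^2,\qquad f\in\HH_{[E,E+W]} .
\end{equation}
For $m>2$ this follows from \eqref{ref1}, since $|\xi|^2$ varies by $O(WE^{2/m-1})$ on the window. For $m=2$ we have $d=2$ and $T_*>0$, and we apply Proposition \ref{prop:periodic} on $\lfloor T/T_*\rfloor$ disjoint intervals of length $T_*$.

\subsection{The construction}

Fix an integer $a\ge m+d+2$. Let $\Lambda$ be a large integer, and for $k\ge1$ put
\[
\Lambda_k=\Lambda^{2^k},\qquad r_k=\Lambda_k^{-1/(20d)},\qquad L_k=\Lambda_k^a .
\]
Put $L_0=1$. We take $\Lambda$ so large that $r_{k+1}\le r_k/2$ for all $k\ge0$.

For $k\ge1$ and $n\in\Z^d/L_k\Z^d$, let $\zeta_k(n)$ be independent random vectors with density $\varphi_{r_{k-1}}$. Regard $\zeta_k$ as a periodic function on $\Z^d$, and define
\[
x_n^k=n+\sum_{j=1}^k\zeta_j(n),\qquad x_n=\lim_{k\to\infty}x_n^k,\qquad X=\{x_n\}_{n\in\Z^d}.
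\]
Then $|x_n-x_n^k|\le2r_k$. In particular $|x_n-n|\le r$, and distinct points are at distance at least $1/2$.

Let $\FF_k$ be the $\sigma$-algebra generated by $\zeta_1,\dots,\zeta_k$, and let $\psi_k$ be the density of $x_n-x_n^k$. It is the convolution of $\varphi_{r_k}$ with a probability measure. The expectation of $\sum\delta_{x_n}$ given $\FF_k$ is the smooth function
\[
\rho_k=\sum_{n\in\Z^d}\psi_k(\cdot-x_n^k).
\]
It is $L_k\Z^d$-periodic, has mean value $1$, and is bounded by $Cr_k^{-d}$. Moreover,
\[
\E[\rho_k\mid\FF_{k-1}]=\rho_{k-1},\qquad\|\rho_0-\rho\|_\infty\le C_rr_1 .
\]

\begin{lemma}\label{lem:layers}
If $\Lambda$ is large, there are events $\Omega_k\in\FF_k$, decreasing in $k$, whose intersection $\Omega$ has probability at least $1/2$ and which have the following property. On $\Omega_k$, if $0\le j\le k$ and $f$ has spectrum in a shell of thickness at most $\Lambda_k^{-1/2}$, then
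\begin{equation}\label{layers}
\Bigl|\int(\rho_k-\rho_j)|f|^2\Bigr|\le4r_{j+1}\|f\|^2,\qquad\Bigl|\int(\rho_j-\rho)|f|^2\Bigr|\le c_0\|f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\FF_{k-1}$, and apply Lemma \ref{lem:shell} to $\varrho=\rho_k$ with
\[
r=\eps=r_k,\quad K=r_k^{-2},\quad L=L_k,\quad w=1,\quad B=Cr_k^{-d},\quad\gamma=2K^{d-1}\Lambda_k^{-1/2}.
\]
Then $\eps^2/(Bw\gamma)\ge c\,r_k^{3d}\Lambda_k^{1/2}=c\Lambda_k^{7/20}$. The term containing $(rK)^{-N}$ is at most $r_k$ if $N$ and then $\Lambda$ are large. So, outside an event of probability $\Lambda_k^C\exp(-c\Lambda_k^{7/20})$,
\[
\Bigl|\int(\rho_k-\rho_{k-1})|f|^2\Bigr|\le2r_k\|f\|^2
\]
on all shells of thickness at most $\Lambda_k^{-1/2}$. Let $\Omega_k$ be the event that this holds for the indices $1,\dots,k$. Summing over the layers gives \eqref{layers} when $\Lambda$ is large.
\end{proof}

From now on $\Lambda$ is fixed. The estimate on narrow windows follows at once.

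\begin{lemma}\label{lem:low}
On $\Omega$, the measure $\sum\delta_{x_n}$ satisfies condition \textup{(L)} of Lemma \ref{lem:windows}.
\end{lemma}

\begin{proof}
Fix $E\ge0$. The probability density $\psi_k(\cdot-x_n^k)$ is supported in $B(x_n,4r_k)\cap B(n,r)$. Applying \eqref{PP} to $f$ and $\nabla f$ gives
\[
\Bigl|\sum_n|f(x_n)|^2-\int\rho_k|f|^2\Bigr|\le C_Er_k\|f\|^2,\qquad f\in\HH_{[0,E+1]} .
\]
Choose $k$ with $C_Er_k\le c_0$. Then choose an open interval $I\ni E$ so short that \eqref{ref1} and \eqref{layers} apply to $\HH_I$. We obtain $\sum_n|f(x_n)|^2\ge c_0\|f\|^2$ on $\HH_I$.
\end{proof}

\section{The high-frequency estimate}\label{high}

This section proves the following proposition. The important point is that its constants do not depend on $W$ or $q$.

\begin{proposition}\label{prop:high}
Almost surely on $\Omega$ the following holds. For each rational $T>T_*$ there are $c_T,C_T>0$ such that, for all integers $W\ge1$ and $q\ge q_0(T,W)$, and all $E\ge E_0(T,W,q,X)$,
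\begin{equation}\label{highest}
c_T\|f\|^2\le\frac1q\sum_{i=1}^q\sum_{n\in\Z^d}|S(iT/q)f(x_n)|^2\le C_T\|f\|^2,\qquad f\in\HH_{[E,E+W]} .
\end{equation}
\end{proposition}

There are countably many triples $(T,W,q)$, so we may fix one. It suffices to treat $f\in\HH_{[E+1,E+W+2]}$ for large integers $E$. Put
\[
I_E=[E,E+W+3],\qquad\lambda=E^{1/m},\qquad A=\{\xi:|\xi|^m\in I_E\},\qquad t_i=iT/q .
\]
Since $m\ge d\ge2$, the shell $A$ has thickness $O(\lambda^{-1})$ and volume $O(1)$. In this section the constants $C$ and the symbols $O(\cdot)$, $o(1)$ may depend on $T,W,q$, but not on $E$.

\subsection{The operators attached to the sensors}

Define $V_x:\C^q\to\HH_{I_E}$ by
\[
V_x^*f=q^{-1/2}\bigl(S(t_i)f(x)\bigr)_{i=1}^q .
\]
Equivalently,
\begin{equation}\label{Vhat}
\widehat{V_x\alpha}(\xi)=(2\pi)^{-d/2}\1_A(\xi)e^{-ix\cdot\xi}q^{-1/2}\sum_i\alpha_ie^{it_i|\xi|^m}.
\end{equation}
For a measure or weight $\pi$, let $\Sigma_\pi=\int V_xV_x^*\,d\pi(x)$, so that
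\[
\langle\Sigma_\pi f,f\rangle=\frac1q\sum_i\|S(t_i)f\|_\pi^2 .
\]
For Lebesgue measure, $\Sigma_\pi=I$. We choose $q_0$ so large that $2\pi q_0/T\ge W+3$ and $2(W+3)T\|\rho\|_\infty/q_0\le c_0$. The second condition bounds the error in replacing the time integral in \eqref{ref2} by a Riemann sum. Therefore, for large $E$,
\begin{equation}\label{Sigmarho}
2c_0I\le\Sigma_\rho\le\|\rho\|_\infty I .
\end{equation}

\begin{lemma}\label{lem:V}
As $E\to\infty$, uniformly in $x,y,z\in\R^d$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|V_x\|^2\le T_*/T+o(1)$ and $\|V_x-V_y\|\le C\lambda|x-y|$;
\item $\|V_x^*V_y\|\le C\lambda^{-1/2}$ if $|x-y|\ge1/4$;
\item $\bigl\|\int_{B(z,1)}V_xV_x^*\,dx\bigr\|\le C\lambda^{-1}$;
\item $\|(\Sigma_{\rho_j}-I)V_x\|\le C_j\lambda^{-1/4}$ for each fixed $j$, with a deterministic constant $C_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathcal N(e)=(2\pi)^{-d}\omega_de^{d/m}$. The interval $I_E$ has length at most $2\pi q/T$, which is a period of the sum in \eqref{Vhat} as a function of $e=|\xi|^m$. Hence
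\[
\|V_x\alpha\|^2=\frac1q\int_{I_E}\Bigl|\sum_i\alpha_ie^{it_ie}\Bigr|^2\mathcal N'(e)\,de\le\frac{2\pi}T\sup_{I_E}\mathcal N'\;|\alpha|^2 .
\]
If $m=d$ then $2\pi\mathcal N'=T_*$. If $m>d$ then $\mathcal N'(e)\to0$. The Lipschitz bound is clear from \eqref{Vhat}.

(ii) Each entry of $V_x^*V_y$ is the integral over $A$ of $e^{i(x-y)\cdot\xi}$ times a bounded radial function. The mean of $e^{iw\cdot\xi}$ over the sphere $|\xi|=s$ is $O((s|w|)^{-(d-1)/2})$, and $|A|=O(1)$.

(iii) Choose a Schwartz function $\chi$ with spectrum in $B(0,1)$ and $|\chi|\ge1$ on $B(z,1)$; we can use translates of one function. For $f\in\HH_{I_E}$, Cauchy--Schwarz applied to $\widehat\chi*\widehat f$ gives
\[
\int_{B(z,1)}|f|^2\le\|\chi f\|^2\le C\sup_\xi|A\cap B(\xi,1)|\,\|f\|^2\le C\lambda^{-1}\|f\|^2 .
\]
Apply this to each $S(t_i)f$.

(iv) Write $\rho_j-1=\sum_{h\ne0}a_he^{ih\cdot x}$ with $h\in(2\pi/L_j)\Z^d$. Then $\sum|a_h|\le C_j$. By \eqref{Vhat}, the Fourier transform of $S(t)V_x\alpha$ is bounded by $C|\alpha|\1_A$. Consequently
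\[
\|(\Sigma_{\rho_j}-I)V_x\|\le C_j\sup_{h\ne0}|A\cap(A-h)|^{1/2}.
\]
If $\xi$ and $\xi+h$ lie in $A$, then $|2\xi\cdot h+|h|^2|\le C$, so $\xi$ lies in a slab of width $CL_j$. Such a slab contains a fraction $O((L_j/\lambda)^{1/2})$ of each sphere in $A$. Thus $|A\cap(A-h)|\le C_j\lambda^{-1/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:high}}

Fix $\theta\in(T_*/T,1)$, let $\beta$ be given by Proposition \ref{prop:edge}, and put $\eps=\beta/4$. Fix $j$ with $4r_{j+1}\le\eps c_0/2$, and write $\Sigma=\Sigma_{\rho_j}$. Define $k$ by $\Lambda_k\le\lambda<\Lambda_{k+1}$. For large $E$ we have $k\ge j$, and $A$ has thickness at most $\Lambda_k^{-1/2}$. On $\Omega_k$, \eqref{layers} and \eqref{Sigmarho} give
\begin{equation}\label{compare}
c_0I\le\Sigma\le(\|\rho\|_\infty+c_0)I,\qquad(1-\eps/2)\Sigma\le\Sigma_{\rho_k}\le(1+\eps/2)\Sigma .
\end{equation}

\emph{Step 1: One box.} Let $R=\lambda^{m+d}$. For $n_0\in\Z^d$ consider the box
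\[
Q=Q(n_0)=\{n\in\Z^d:|n-n_0|_\infty\le\lambda R\}.
\]
Its side is smaller than $L_{k+1}$. So, given $\FF_k$, the points $x_n$ with $n\in Q$ are independent, with densities $\psi_k(\cdot-x_n^k)$. Put
\[
P_Q=\sum_{n\in Q}V_{x_n}V_{x_n}^*,\qquad\overline P_Q=\E[P_Q\mid\FF_k]\le\Sigma_{\rho_k}.
\]
Let $b=d(m+d+1)+3$, and let $x_n'$ be a point of $\lambda^{-b}\Z^d$ nearest to $x_n$. By Lemma \ref{lem:V}(i), moving all the points of $Q$ by $O(\lambda^{-b})$ changes $P_Q$ and $\overline P_Q$ by $O(\lambda^{-2})$.

We condition on $\FF_k$, work on $\Omega_k$, and apply Proposition \ref{prop:edge} to
\[
\widetilde V_n=(1+\eps)^{-1/2}\Sigma^{-1/2}V_{x_n'},\qquad n\in Q,\qquad\kappa=\lambda^{-1/5}.
\]
Let us check its hypotheses for large $E$. The total number of possible values is at most $\lambda^C$. By \eqref{compare}, the expectations of $\widetilde V_n\widetilde V_n^*$ add up to at most $I$. By \eqref{compare} and Lemma \ref{lem:V}(iv),
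\[
V_x^*\Sigma^{-1}V_y=V_x^*V_y+O(\lambda^{-1/4}).
\]
So the first two conditions in \eqref{incoh} follow from Lemma \ref{lem:V}(i) and (ii). The third follows from Lemma \ref{lem:V}(iii), because $\|\psi_k\|_\infty\le Cr_k^{-d}\le C\lambda^{1/20}$.

It follows that for every $p$, outside a subset of $\Omega_k$ of probability $C_p\lambda^{C-p/500}$,
\begin{equation}\label{box}
\beta\bigl(\overline P_Q-(1-\beta)(1+\eps)\Sigma\bigr)-C\lambda^{-2}I\le P_Q\le64\,\Sigma+C\lambda^{-2}I .
\end{equation}
The exponent $C$ does not depend on $p$.

\emph{Step 2: All boxes.} Choose a fixed integer $k_1$ with $2^{k_1-1}\ge20db$, and let $k'=k+k_1$. Then $r_{k'}\le\lambda^{-b}$ and $L_{k'}\le\lambda^C$. If $v\in L_{k'}\Z^d$, then
\[
x_{n+v}^k=x_n^k+v,\qquad x_{n+v}=x_n+v+O(\lambda^{-b}).
\]
Translation by $v$ is a unitary operator which commutes with $\Sigma$. It carries $\overline P_Q$ to $\overline P_{Q+v}$, and it carries $P_Q$ to $P_{Q+v}+O(\lambda^{-2})$. Hence \eqref{box} for the $L_{k'}^d$ boxes with centre in one period implies \eqref{box}, with a larger $C$, for all boxes.

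Take $p$ large and sum the probabilities over these boxes and over the integers $E$. By the Borel--Cantelli lemma, almost surely on $\Omega$, \eqref{box} holds for all boxes once $E$ is large enough.

\emph{Step 3: Joining the boxes.} Fix a Schwartz function $\phi$ with spectrum in $B(0,1)$ and $\|\phi\|=1$. Put
\[
\phi_z(x)=R^{-d/2}\phi\bigl((x-z)/R\bigr),\qquad Q_z=Q(\lfloor z\rfloor),\qquad z\in\R^d,
\]
with the integer part taken in each coordinate. Then $\int|\phi_z(x)|^2dz=1$. Let $f\in\HH_{[E+1,E+W+2]}$ with $\|f\|=1$. Since $\lambda^{m-1}/R\to0$, we have $\phi_zf\in\HH_{I_E}$ for large $E$. By Plancherel's theorem in $z$, for $0\le t\le T$,
\begin{align*}
\int\|S(t)(\phi_zf)-\phi_zS(t)f\|^2dz
&=R^d\int|\widehat\phi(R\eta)|^2\,\|S(t)(e^{i\eta\cdot x}f)-e^{i\eta\cdot x}S(t)f\|^2d\eta\\
&\le C(\lambda^{m-1}/R)^2 .
\end{align*}

Let $\pi=\sum_n\pi_n$, where each $\pi_n$ is a probability measure on the closed ball $B(n,1/4)$. Put $\pi^z=\sum_{n\in Q_z}\pi_n$. By \eqref{PP}, $\|g\|_\pi\le C\lambda^{d/2}\|g\|$ for all $g$ with spectrum in $B(0,2\lambda)$. For $x\in\supp\pi_n$, the integral of $|\phi_z(x)|^2$ over those $z$ for which $n\notin Q_z$ is $O(\lambda^{-N})$ for every $N$. We may therefore replace $S(t_i)(\phi_zf)$ by $\phi_zS(t_i)f$ and then integrate in $z$. This gives
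\begin{equation}\label{join}
\Bigl(\int\langle\Sigma_{\pi^z}\phi_zf,\phi_zf\rangle\,dz\Bigr)^{1/2}=\langle\Sigma_\pi f,f\rangle^{1/2}+O(\lambda^{-1}).
\end{equation}
The same holds with $\pi$ in place of $\pi^z$.

Test \eqref{box} with $Q=Q_z$ against $\phi_zf$, and integrate in $z$. Use \eqref{join} for $\pi=\sum\delta_{x_n}$, $\pi=\rho_k$ and $\pi=\rho_j$. The middle term $\mathcal O$ of \eqref{highest} then satisfies
\[
\beta\bigl(\langle\Sigma_{\rho_k}f,f\rangle-(1-\beta)(1+\eps)\langle\Sigma f,f\rangle\bigr)-o(1)\le\mathcal O\le64\langle\Sigma f,f\rangle+o(1).
\]
By \eqref{compare}, the left side is at least $\beta(\beta-2\eps)c_0-o(1)$. Thus \eqref{highest} holds for large $E$, with $c_T=\beta^2c_0/4$ and $C_T=65(\|\rho\|_\infty+c_0)$. \qed

\section{Proof of Theorem \ref{th1} and its consequences}\label{proof1}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix an outcome in $\Omega$ for which Proposition \ref{prop:high} holds, and let $\mu=\sum\delta_{x_n}$. For a bounded interval $I$, let $M_I$ be the norm of the restriction map $\HH_I\to L^2(\mu)$. It is finite by \eqref{PP}.

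We first bound $M_I$ on unit intervals. Fix a rational $T>T_*$, and let $I=[E,E+w]$ with $w=\min(1,1/(2T))$ and $E$ large. For $f\in\HH_I$ and $0\le t\le T$, the function $S(t)f-e^{-itE}f$ lies in $\HH_I$ and has norm at most $\|f\|/2$. By \eqref{highest} with $W=1$, some $t\in[0,T]$ satisfies $\|S(t)f\|_\mu^2\le C_T\|f\|^2$. Hence $M_I\le\sqrt{C_T}+M_I/2$, that is, $M_I\le2\sqrt{C_T}$. Splitting unit intervals into pieces of length at most $w$, and using \eqref{PP} at bounded energy, we obtain
\[
M:=\sup_{|I|\le1}M_I<\infty .
\]

Now let $T'>T_*$, and choose a rational $T\in(T_*,T')$. Let $W$ be given by Lemma \ref{lem:windows}(ii) with $c=Tc_T/2$. By \eqref{widewin}, for $f\in\HH_{[E,E+W]}$ the function $t\mapsto\|S(t)f\|_\mu^2$ has Lipschitz constant at most $2W(1+W)M^2\|f\|^2$. If $q$ is large, the middle term of \eqref{highest} therefore differs from $T^{-1}\int_0^T\|S(t)f\|_\mu^2dt$ by at most $c_T\|f\|^2/2$. This proves (H). Condition (L) is Lemma \ref{lem:low}. By Lemma \ref{lem:windows}, $X$ observes in time $T'$.
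\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Apply Theorem \ref{th1} with $d=m=2$ and $\ell=D^{-1/2}$, so that $T_*=1/(2D)$. The operator
\[
g\longmapsto\int_0^TS(-s)\sum_{x\in X}g_x(s)\delta_x\,ds
\]
is the adjoint of the observation map $L^2(\R^2)\to L^2(0,T;\ell^2(X))$. The upper bound makes it bounded. Applied to $g\1_{(s,t)}$, this also gives the continuity of the solution in $L^2$. The lower bound makes it surjective, which is the controllability statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Write the points of $\R^d$ as $(x,y)\in\R^2\times\R^{d-2}$. We have $e^{it\Delta}=e^{it\Delta_y}e^{it\Delta_x}$, and the first factor preserves the norm of $L^2_y$. So it is enough to apply the planar inequality to $f(\cdot,y)$ and integrate in $y$.
\end{proof}

\section{The density condition}\label{density}

We prove Theorem \ref{th2}. The argument extends Landau's density theorem \cite{La} to several sampling times. Step 2 is the dual frame method of \cite{RS,NO}.

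\emph{Step 1: Finitely many times suffice.} Fix $\eps>0$. Let $\lambda$ be large, and put $\mathcal P=\HH_{[0,\lambda^m]}$ and $h=2\pi/((1+\eps)\lambda^m)$. Choose a Schwartz function $\chi$ on $\R$ such that $\int\chi(s)e^{is\omega}ds$ equals $1$ on $[0,2\pi/(1+\eps)]$ and vanishes on the translates of this interval by nonzero multiples of $2\pi$. By Poisson summation,
\[
S(t)f=\sum_{j\in\Z}\chi(t/h-j)\,S(jh)f,\qquad f\in\mathcal P .
\]
Let $\mu$ be the counting measure of $X$, and let $J=\{j:-\eps\le jh\le T+\eps\}$. By \eqref{PP}, $\|S(jh)f\|_\mu\le C\lambda^{d/2}\|f\|$. For $t\in[0,T]$, the terms with $j\notin J$ therefore contribute $o(1)\|f\|$ in $L^2(\mu)$ as $\lambda\to\infty$. The lower bound in \eqref{obs} now gives, for large $\lambda$,
\[
c\|f\|^2\le\sum_{j\in J}\sum_{x\in X}|S(jh)f(x)|^2\le C_\lambda\|f\|^2,\qquad f\in\mathcal P .
\]
In other words, there are $k_j\in\mathcal P$ such that the translates $k_{j,x}=k_j(\cdot-x)$, with $j\in J$ and $x\in X$, form a frame of $\mathcal P$.

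\emph{Step 2: Counting.} Keep $\lambda$ fixed, and let $\tilde k_{j,x}$ be the canonical dual frame. Then $0\le\langle k_{j,x},\tilde k_{j,x}\rangle\le1$ and $\|\tilde k_{j,x}\|\le C$. Expanding the reproducing kernel of $\mathcal P$ gives, for every $y$,
\begin{equation}\label{kernel}
\sum_{j,x}k_{j,x}(y)\overline{\tilde k_{j,x}(y)}=\omega_d(\lambda/2\pi)^d,\qquad\sum_{j,x}|\tilde k_{j,x}(y)|^2\le C .
\end{equation}
Given $\delta>0$, use \eqref{PP} to choose $s$ such that, for all $j\in J$ and all $y$,
\[
\sum_{x\in X,\ |x-y|>s}|k_j(y-x)|^2\le\delta^2,\qquad\int_{|z|>s}|k_j(z)|^2dz\le\delta^2 .
\]
Integrate the identity in \eqref{kernel} over a cube $Q$ of side $R$. The points $x$ at distance more than $s$ from $Q$ contribute at most $C\delta R^d$, by Cauchy--Schwarz. A pair $(j,x)$ with $x\in Q$ at distance more than $s$ from $\partial Q$ contributes at most $1+C\delta$. The remaining points contribute $O(sR^{d-1})$. Letting $R\to\infty$ and then $\delta\to0$, we obtain
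\[
\omega_d(\lambda/2\pi)^d\le\#J\cdot D^-(X)\le\Bigl(\frac{(1+\eps)(T+2\eps)\lambda^m}{2\pi}+1\Bigr)D^-(X).
\]
Theorem \ref{th2} follows on letting $\lambda\to\infty$ and then $\eps\to0$. \qed

\section{Observation sets of minimal dimension}\label{dimension}

\begin{proof}[Proof of Theorem \ref{th3}\textup{(i)}]
Let $\widehat\phi\ge0$ be a nonzero smooth function supported in a small ball about the origin. For $0<s\le1$ put $f=s^{-d/2}\phi((\cdot-x)/s)$. Then $|S(t)f|\ge cs^{-d/2}$ on $B(x,s)$ for $0\le t\le\min(1,T)s^m$. The upper bound in \eqref{obs} gives
\begin{equation}\label{frostman}
\mu(B(x,s))\le Cs^{d-m},\qquad x\in\R^d,\quad0<s\le1 .
\end{equation}
Next fix $f\ne0$ with $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$. The functions $S(t)f$, $0\le t\le T$, form a bounded set of Schwartz functions. Apply the lower bound in \eqref{obs} to the translates of $f$, and use \eqref{frostman} to discard the tails. This gives $\mu(B(x,R))\ge c$ for some $R$ and all $x$. Together with \eqref{frostman}, the mass distribution principle proves (i).
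\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}\textup{(ii)}]
Let $W=W(2,T/4,T/2,T)$ be the integer of Lemma \ref{lem:windows}. By that lemma, it suffices to find $\mu$ with $\dim\supp\mu\le d-m$ and
\begin{equation}\label{almost}
\tfrac12\|f\|^2\le\|f\|_\mu^2\le\tfrac32\|f\|^2,\qquad f\in\HH_I,\quad|I|\le W .
\end{equation}
The shell of such a window, with outer radius $\lambda$, has thickness at most $C_W(1+\lambda)^{1-m}$. Since $1\le m\le d$, it satisfies \eqref{gamma} with $\gamma=C_WK^{d-m}$ whenever $L\ge K^m$.

We construct smooth $L_k\Z^d$-periodic weights $\rho_k\ge0$ of mean value $1$, starting from $\rho_0=1$, $L_0=1$ and $r_0=1$. Suppose that $\rho_{k-1}$ is given. For a small $r_k\le r_{k-1}/2$, put
\[
K=r_k^{-1-1/k},\qquad n_k=\lceil K^{d-m+1/k}\rceil,
\]
and let $L_k$ be the least multiple of $L_{k-1}$ which is at least $K^m$. Divide $[0,L_k)^d$ into cubes of side $L_{k-1}$. In each of them choose $n_k$ independent points with density $L_{k-1}^{-d}\rho_{k-1}$. Place the bump $n_k^{-1}L_{k-1}^d\varphi_{r_k}$ at each point, and let $\rho_k$ be the $L_k\Z^d$-periodic extension of the sum.

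Then $\E\rho_k=\rho_{k-1}*\varphi_{r_k}$, which tends to $\rho_{k-1}$ uniformly as $r_k\to0$. In Lemma \ref{lem:shell} we may take $B=\|\rho_{k-1}\|_\infty$, and we have $w\gamma\le C_WL_{k-1}^dK^{-1/k}$ and $r_kK=r_k^{-1/k}$. So if $r_k$ is small enough, some choice of the points satisfies
\[
\Bigl|\int(\rho_k-\rho_{k-1})|f|^2\Bigr|\le2^{-k-1}\|f\|^2,\qquad f\in\HH_I,\quad|I|\le W .
\]
We fix such a choice. Every $\rho_k$ then satisfies \eqref{almost}. Testing with the translates of one function shows that the masses of unit balls are bounded uniformly in $k$.

Let $\mu$ be a vague limit of a subsequence of the measures $\rho_k\,dx$. It satisfies \eqref{almost} for Schwartz functions in $\HH_I$, and by \eqref{PP} and density for all $f\in\HH_I$.

The points chosen at any stage lie in the support of the previous weight. So $\supp\mu$ lies within distance $2r_k$ of the points of stage $k$ and their translates by $L_k\Z^d$. Any fixed bounded part of $\supp\mu$ is thus covered by $O(n_k)$ balls of radius $2r_k$. Since $\log n_k/\log(1/r_k)\to d-m$, we get $\dim\supp\mu\le d-m$. Equality follows from (i).
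\end{proof}

\appendix

\section{Counterexamples}\label{app}

The two simplest candidates for the set in Theorem \ref{th1} both fail.

\begin{lemma}
Let $d\geq 1$, $m\ge1$ and $T>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No lattice satisfies the lower bound in \eqref{obs}.
\item Let $\zeta(n)$, $n\in\Z^d$, be independent, identically distributed and bounded random vectors. Almost surely, the measure $\sum_n\delta_{n+\zeta(n)}$ does not satisfy the lower bound in \eqref{obs}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $h\ne0$ such that $h\cdot x\in\pi\Z$ on the lattice. Fix $\phi\neq 0$ with $\widehat\phi\in C_c^\infty$, and let
\[
f_R(x)=R^{-d/2}\sin(h\cdot x)\,\phi(x/R).
\]
Then $f_R$ vanishes on the lattice, and $\|f_R\|^2\to\|\phi\|^2/2$ as $R\to\infty$. Its spectrum lies within $O(1/R)$ of $\pm h$, so
\[
\|S(t)f_R-e^{-it|h|^m}f_R\|=O(1/R),\qquad0\le t\le T .
\]
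By \eqref{PP}, the observation of $f_R$ tends to zero.

(ii) After a translation we may assume that $0$ is in the support of the law of $\zeta(0)$. Almost surely there are then arbitrarily large cubes on which all the $\zeta(n)$ are arbitrarily small. Fix $R$, take $f_R$ from (i) for the lattice $\Z^d$, and translate it by integer vectors to the centres of these cubes. The observations converge to that of $f_R$ on $\Z^d$. Now let $R\to\infty$.
\end{proof}

\end{document}
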